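# Electromechanical coupling at the gate edge of AlGaN/GaN heterojunction field-effect transistors: an exact sum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strain in a biased AlGaN/GaN heterojunction field-effect transistor (HFET) is studied in two dimensions, using the fully coupled piezoelectric equations and a self-consistent two-dimensional electron gas (2DEG). In planar theory the 2DEG screens the electromechanical coupling. It is proved here that the opposite happens at the edge of a thin gate. The strain diverges there as the inverse square root of the distance, and its squared amplitude is a material constant times the double integral of the planar capacitance–voltage curve. For a half-infinite gate the relation is exact to all orders in coupling and bias. It holds for any stack of layers, and for Schrödinger–Poisson screening through and beyond pinch-off. The correction for a finite gate is exponentially small in its length. Mobile electrons can only increase the amplitude, and do so by a factor of five to eight in a representative structure. Field plates leave a weighted sum of squared amplitudes unchanged, which sets a sharp limit on what they can achieve.

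## I. INTRODUCTION

AlGaN/GaN HFETs owe their power-handling ability to a polarization-induced 2DEG with a density near $10^{13}$ cm$^{-2}$. The piezoelectricity that helps to create the 2DEG also deforms the barrier whenever a field is present. This converse effect has been proposed as a cause of the degradation that sets in above a critical gate–drain voltage [1,2].

Jogai, Albrecht, and Pan [3] solved the fully coupled equations for a laterally uniform HFET at zero bias. They found that the standard (decoupled) model misses the out-of-plane strain by about 30% in an unscreened Al$_{0.3}$Ga$_{0.7}$N barrier. They also found that the 2DEG cancels most of the field and so restores the standard model. The planar theory has since been applied to free-standing bilayers [4], biased gates [5], and ScAlN barriers [6]. It cannot describe the edge of the gate, where the field is largest.

Previous work on the edge falls into three groups. Device studies either insert a simulated field into a locally clamped stress formula [2] or simulate the coupled equations [7]. Analytical treatments of the depletion region [8], the gate-edge field [9], and field plates [10,11] are purely electrostatic and idealize the channel. Solutions for electrode tips on piezoelectrics [12,13] are fully coupled but contain no mobile carriers. To our knowledge, no exact result exists when coupling, layering, and nonlinear screening are all present.

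The present work supplies one. At a small distance $r$ beyond the edge of a long gate at bias $V$, the surface potential is $V+a\sqrt r$, and the singular strains are fixed multiples of $a/\sqrt r$. We show that

$$a^2=\frac{8}{\pi\epsilon_s}\int_0^V (V-V')\,C(V')\,dV' ,\tag{1}$$

where $C$ is the static planar gate capacitance per unit area and $\epsilon_s$ is a constant of the materials that meet at the edge. A planar calculation of the kind made in Ref. [3], or a capacitance measurement, therefore determines the singular strain of the nonlinear two-dimensional problem.

The method is borrowed from fracture mechanics. It uses Eshelby's conservation law [14], Irwin's closure integral [15], and Rice's evaluation of the $J$ integral on the remote ends of a strip [16], whose piezoelectric forms are known [17]. A related force balance is used in electrowetting [18]. What is new here is the result for a piezoelectric containing a quantum electron gas, its proof, and its consequences for HFETs.

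Section II sets up the model, derives the sum rule, and gives the wurtzite constants in closed form. Section III treats the effect of the 2DEG, a representative structure, and field plates. Section IV collects the conclusions.

## II. MODEL DESCRIPTION

The structure is a finite stack of homogeneous layers, with $z$ along the growth direction and nothing depending on $y$. The semiconductor occupies $-t<z<0$ and a dielectric cover occupies $0<z<t_c$. The solid layers are bonded and may have any crystal orientation. They may be topped by layers without stiffness, such as air.

The reference state is the ungated planar equilibrium, which contains the misfit strain, the spontaneous polarization, the surface charge, and the 2DEG. Unless stated otherwise, every field below is the *change* from that state. With the surface charge held fixed, the changes obey

$$\sigma_{ij}=C_{ijkl}\gamma_{kl}-e_{kij}E_k,\qquad D_i=e_{ijk}\gamma_{jk}+\epsilon_{ij}E_j .\tag{2}$$

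Here $\gamma$ is the strain of the displacement $\mathbf u$, $\mathbf E=-\nabla\phi$, and the stiffness and permittivity are positive definite. The base $z=-t$ is clamped and held at $\phi=0$. The top of the solid is free of traction, and $D_z=0$ at $z=t_c$.

There are $N$ electrodes of negligible thickness and stiffness. Electrode $j$ covers a finite or half-infinite interval of the plane $z=z_j$ and imposes $\phi=V_j$, where $0=z_1<\dots<z_N<t_c$. The first is the gate, so $V=V_1$ is measured from the potential of the ungated surface.

The electrons lie in a closed slab $I\subset(-t,0)$ and stay in equilibrium with the source and drain. At each $x$, the subband energies $E_n$ follow from the Schrödinger equation on $I$, with the reference band edge shifted by $-e_o\phi(x,z)$. Let $\nu=m^*/\pi\hbar^2$, let $f$ be the Fermi function, and let $n_0(z)$ be the reference density. Define

$$\Pi[\phi]=\sum_n G(E_n),\quad G(E)=\nu\!\int_E^\infty\!(E'-E)f(E')\,dE',\quad F[\phi]=\Pi[\phi]-\Pi[0]-e_o\!\int_I n_0\phi\,dz .\tag{3}$$

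By first-order perturbation theory, the change in charge density is $-F'[\phi]$. The second variation in a direction $\xi(z)$ is

$$e_o^2\sum_{l,n}|\xi_{ln}|^2\,\frac{G'(E_l)-G'(E_n)}{E_l-E_n}.$$

Because $G''=\nu f$ is positive and decreasing, each quotient lies between $0$ and $\nu[f(E_l)+f(E_n)]$. The second variation therefore lies between $0$ and $2e_o^2\nu\|\xi\|_\infty^2\sum_nf(E_n)$. In one dimension, the last sum is bounded on bounded sets of potentials in $L^2(I)$. Hence $F$ is convex, as is well known [19], and

$$F[0]=0,\qquad F'[0]=0,\qquad \|F'[\phi_1]-F'[\phi_2]\|_1\le L\|\phi_1-\phi_2\|_\infty ,\tag{4}$$

with $L$ bounded on such sets. Only convexity and Eq. (4) are used in this section, so a $\delta$-function 2DEG with a finite density of states is covered as well.

Write $U=(\mathbf u,\phi)$, and introduce the symmetric forms $b(U,\tilde U)=\sigma_{ij}\tilde\gamma_{ij}+D_i\partial_i\tilde\phi$ and $\mathcal B=\iint b\,dx\,dz$. Mechanical equilibrium and the Poisson equation state that

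$$\mathcal B(U,\tilde U)=\int\langle F'[\phi],\tilde\phi\rangle\,dx-\sum_j\langle q_j,\tilde\phi(\cdot,z_j)\rangle\tag{5}$$

for all $\tilde U\in H^1$ that have bounded support and vanish at the base. Here $q_j$ is the charge density on electrode $j$.

In the estimates that follow, $t$ is the unit of length, $c$ and $K$ are positive constants, and $\|\cdot\|$ and $\|\cdot\|_0$ are the $H^1$ and $L^2$ norms. Let $U^*=(\mathbf u,-\phi)$. The piezoelectric terms cancel in $\mathcal B(U,U^*)$, so the Korn and Poincaré inequalities give

$$\mathcal B(U,U^*)=\iint(C_{ijkl}\gamma_{ij}\gamma_{kl}+\epsilon_{ij}E_iE_j)\ge c\|U\|^2 .\tag{6}$$

Applying this to $\omega Y$, for a real weight $\omega$, and using the product rule gives

$$c\|\omega Y\|^2\le\mathcal B(Y,\omega^2Y^*)+K\big\|\,|\nabla\omega|\,Y\big\|_0^2 .\tag{7}$$

We first need the planar states. Suppose that a subset $A$ of the electrodes extends over all $x$ and the others are absent. Then $\sigma_{iz}=0$ throughout, and $D_z=\epsilon'E_z$ with

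$$\epsilon'=\epsilon_{zz}+e_{ziz}(M^{-1})_{ik}e_{zkz},\qquad M_{ik}=C_{izkz}.$$

For $c$-plane wurtzite this gives $\epsilon'=\epsilon+e_{33}^2/C_{33}$ and $\gamma_{zz}=e_{33}E_z/C_{33}$, as in Ref. [3]. The planar state $U_A(z)$ is determined by the convex problem

$$W_A=\min\left\{\tfrac12\int\epsilon'(\partial_z\phi)^2dz+F[\phi]\ :\ \phi(-t)=0,\ \phi(z_j)=V_j\ \text{for } j\in A\right\}.\tag{8}$$

Without electrodes, $W_\emptyset=0$. For the gate alone we write $W(V)$. Its derivative is the gate charge per unit area, so $W(V)=\int_0^V(V-V')C(V')\,dV'$.

The two-dimensional solution is built on these states. Let $\theta_j(x)$ be smooth, equal to 1 within a distance $1/2$ of electrode $j$, and equal to 0 beyond a distance 1. Put

$$\bar U=\sum_A\Theta_AU_A,\qquad \Theta_A=\prod_{j\in A}\theta_j\prod_{j\notin A}(1-\theta_j).$$

This field has the correct electrode potentials and solves the equations except within a unit distance of the edges. We seek $U=\bar U+v$, where $v\in H^1$ vanishes at the base and its potential $\phi_v$ vanishes on the electrodes.

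Testing Eq. (5) with $\tilde U^*$, for $\tilde U$ in the same space, defines an operator on $v$. It is strongly monotone by Eq. (6) and the convexity of $F$. It is continuous by Eq. (4), since $\|v\|$ controls both $\sup_x\|\phi_v(x,\cdot)\|_{L^2}$ and $\int\|\phi_v(x,\cdot)\|_\infty^2dx$. A continuous, strongly monotone operator from a Hilbert space to its dual is invertible [20]. There is thus a unique solution, and $\|v\|\le K$ regardless of the positions of the edges.

Call an $x$ interval that contains no edge a *section*. Consider a section of length $\ell$ lying under the electrodes $A$, and put $Y=U-U_A$. For $\omega(x)$ supported in the section, Eq. (5) and convexity give $\mathcal B(Y,\omega^2Y^*)\le0$. Equation (7) then gives $\|\omega Y\|\le\lambda_0\|\omega'Y\|_0$, where $\lambda_0$ depends only on the layers.

Choose $\omega=e^{\rho/2\lambda_0}-1$, where $\rho$ is the distance to the nearer end of the section. Since $|\omega'|=(\omega+1)/2\lambda_0$, the norm $\|\omega Y\|$ is at most the $L^2$ norm of $Y$ on the section, which is bounded. On a unit window at the center of the section, therefore,

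$$\|U-U_A\|_{\rm window}\le Ke^{-\ell/\lambda},\qquad\lambda=4\lambda_0 .\tag{9}$$

Next we find the field near an edge. Let the two materials adjoining the plane $z_j$ fill half-spaces, and let $\mathcal U_k(z)$ be their decaying response to a sheet charge $e^{ikx}$ on that plane. It exists by the half-space form of Eq. (6). By scaling, its potential on the plane has the form

$$\phi_k(z_j)=\frac1{\bar\epsilon_j|k|}.\tag{10}$$

The constant $\bar\epsilon_j$ is the static effective surface permittivity [21], and $\epsilon_s\equiv\bar\epsilon_1$. Testing the equation for $\mathcal U_k$ with $\mathcal U_k$ shows that $\bar\epsilon_j$ is real, and hence the same for $\pm k$. Testing it with $\mathcal U_k^*$ shows that $\bar\epsilon_j>0$.

Take a thin band about $z_j$ that excludes the electrons, the other electrodes, and any other interface. In this band, $v$ obeys linear equations with two sources. One is a sheet charge $\bar q_j\in H^{-1/2}$, equal to $q_j$ minus the smooth interpolation of the planar charges. The other arises from derivatives of the $\Theta_A$ and is smooth, with bounded support in $x$.

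After a Fourier transform in $x$, the difference $Z_k=\hat v-\hat{\bar q}_j\,\mathcal U_k$ is driven only by the smooth source. Apply Eq. (7) to $Z_k$, for $|k|\ge1$, with a cutoff $\omega(z)$. The left side dominates $ck^2\|\omega Z_k\|_0^2$, so each repetition with a narrower cutoff gains a factor $1/|k|$. The difference is therefore smooth in $x$ near $z_j$. The differential equations in $z$ give the same conclusion for its one-sided normal derivatives.

Two facts follow. First, on the plane $z_j$, the function $\bar\epsilon_j|\partial_x|\phi_v-\bar q_j$ is smooth, where $|\partial_x|$ has symbol $|k|$. Second, the gradient of $\mathcal U_k$ on either face of the plane depends only on the sign of $k$. Each component of stress, strain, or field there is thus a fixed linear combination of $q_j$ and $\partial_x\phi$, plus a smooth function.

Place a right-hand edge at $x=0$, and let $\chi(x)$ be a narrow cutoff equal to 1 near it. Then $\varphi=\chi(\phi-V_j)$ is supported in $x\ge0$, and $q=\chi q_j$ is supported in $x\le0$. Put

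$$g=\bar\epsilon_j(1-\partial_x^2)^{1/2}\varphi-q .$$

The symbol $(1+k^2)^{1/2}-|k|$ is bounded, and the commutator of $|\partial_x|$ with $\chi$ is a pseudolocal operator of order zero. Hence $g\in H^s$ whenever the potential on the plane is in $H^s$ near the support of $\chi$. This is known at first for $s=1/2$. A Wiener–Hopf factorization gives

$$\bar\epsilon_j(1+\partial_x)^{1/2}\varphi-(1-\partial_x)^{-1/2}q=w,\qquad w=(1-\partial_x)^{-1/2}g\in H^{s+1/2}.\tag{11}$$

The two terms on the left are square integrable and are supported on opposite half-lines. Each therefore equals the restriction of $w$ to its half-line. Subtracting $w(0)e^{-|x|}$ from each restriction leaves a function in $H^{s+1/2}$. Inverting the operators gives

$$\varphi=a\sqrt x\,e^{-x}+R_+\quad(x>0),\qquad q=-\frac{\bar\epsilon_ja\,e^{x}}{2\sqrt{|x|}}+R_-\quad(x<0),\qquad a=\frac{2w(0)}{\sqrt\pi\,\bar\epsilon_j},$$

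with $R_+\in H^{s+1}$ and $R_-\in H^s$. This shows that $\varphi\in H^{3/4}$. Repeating the argument with $s=3/4$ and a narrower cutoff makes $R_+'$ and $R_-$ Hölder continuous. At a distance $r$ from the edge we thus have

$$\phi-V_j=a\sqrt r+O(r^{5/4})\ \ \text{off the electrode},\qquad q_j=-\frac{\bar\epsilon_ja}{2\sqrt r}+O(r^{1/4})\ \ \text{on it}.\tag{12}$$

The first expansion may be differentiated. Left-hand edges follow by reflection.

It remains to find $a$. Let $U_h(x,z)=U(x+h,z)$, and let $\eta(x)$ be smooth with bounded support. We insert $\tilde U=\eta\,(U_h-U_{-h})/2h$ into Eq. (5) and let $h\to0$, treating the three terms in turn.

With $T=(\sigma_{xi},D_x)$, the symmetry of $b$ and a shift of $x$ turn the left side into

$$\iint\frac{\eta(x)-\eta(x+h)}{2h}\,b(U,U_h)+\iint\eta'\,T\cdot\frac{U_h-U_{-h}}{2h}\ \longrightarrow\ \iint\eta'\left[T\cdot\partial_xU-\tfrac12b(U,U)\right].$$

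The same shift turns the electron term into

$$\frac1{2h}\int\big\langle\eta(x)F'[\phi]+\eta(x+h)F'[\phi_h],\ \phi_h-\phi\big\rangle\,dx .$$

Replacing $\eta(x+h)$ by $\eta(x)$ changes this by $o(1)$. By Eq. (4),

$$\langle F'[\phi]+F'[\phi_h],\phi_h-\phi\rangle=2F[\phi_h]-2F[\phi]+O(\|\phi_h-\phi\|_\infty^2).$$

The $x$ integral of the error is at most $K\|\phi_h-\phi\|_0\|\phi_h-\phi\|=o(h)$. The electron term therefore tends to $-\int\eta'F[\phi]\,dx$.

On an electrode, $\phi_h-\phi_{-h}$ vanishes except within $h$ of an edge. By Eq. (12), a right-hand edge at $x_e$ contributes

$$\eta(x_e)\,\frac{\bar\epsilon_ja^2}{4h}\int_0^h\sqrt{\frac{h-r}{r}}\,dr=\frac\pi8\,\bar\epsilon_ja^2\,\eta(x_e),$$

and a left-hand edge contributes the same expression with the opposite sign.

Since $\eta$ is arbitrary, the quantity

$$J(x)=F[\phi(x,\cdot)]+\int\left[T\cdot\partial_xU-\tfrac12b(U,U)\right]dz\tag{13}$$

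is constant on every section. It falls by $\pi\bar\epsilon_ja^2/8$ across a right-hand edge and rises by that amount across a left-hand edge.

In a planar state, $b(U_A,U_A)=-\epsilon'(\partial_z\phi)^2$, so $J=W_A$. Averaging Eq. (13) over the window of Eq. (9) then gives $J=W_A+O(e^{-\ell/\lambda})$ on any long section.

This proves the sum rule. *Take two sections of length at least $\ell$, the left one under the electrodes $A$ and the right one under the electrodes $A'$. Then*

$$\boxed{\ \frac\pi8\sum_{\rm edges}\pm\,\bar\epsilon\,a^2=W_A-W_{A'}+O(e^{-\ell/\lambda})\ }\tag{14}$$

*where the sum runs over the edges between the two sections, with the plus sign for right-hand edges. The length $\lambda$ is independent of the bias and of the electrons. The error is zero when both sections are infinite.*

For a single half-infinite gate, Eq. (14) is Eq. (1). For a gate of length $\ell$, Eq. (1) holds at each edge with error $O(e^{-\ell/\lambda})$.

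The sign of $a$ for a half-infinite gate is also determined. Multiply $e_{ijk}$ and $F$ by $\tau\in[0,1]$. By strong monotonicity, $v$ depends continuously on $\tau$. The function $w$ in Eq. (11) is then continuous in $L^2$ and bounded in $H^1$, so $a$ is continuous. For $V\neq0$, Eq. (14) prevents $a$ from vanishing. At $\tau=0$ the maximum principle makes its sign opposite to that of $V$, and so $a>0$ under reverse bias.

Finally, we evaluate the constants for a cation-faced $c$-plane barrier under a stiffness-free cover of permittivity $\epsilon_c$. We use the standard stress-function method [22] with the plane-strain constants

$$\begin{pmatrix}S_{11}&S_{13}\\S_{13}&S_{33}\end{pmatrix}=\begin{pmatrix}C_{11}&C_{13}\\C_{13}&C_{33}\end{pmatrix}^{-1},\qquad \begin{pmatrix}d_{31}\\d_{33}\end{pmatrix}=S\begin{pmatrix}e_{31}\\e_{33}\end{pmatrix},\qquad d_{15}=\frac{e_{15}}{C_{44}},$$

$$\epsilon^T_{11}=\epsilon_{xx}+e_{15}d_{15},\qquad\epsilon^T_{33}=\epsilon_{zz}+e_{31}d_{31}+e_{33}d_{33},$$

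$$\kappa^2=\epsilon^T_{11}/\epsilon^T_{33},\qquad\epsilon_T=\kappa\,\epsilon^T_{33},\qquad\Lambda=S_{11}\epsilon^T_{33}-d_{31}^2 .$$

For $k=1$, take the potential $\Phi(z)\cos x$ and the Airy function $X(z)\cos x$. Strain compatibility and Gauss's law become

$$\alpha(\partial_z)X+\beta(\partial_z)\Phi=0,\qquad\epsilon^T_{33}(\kappa^2-\partial_z^2)\Phi=\beta(\partial_z)X,\tag{15}$$

where

$$\alpha(s)=S_{11}s^4-(2S_{13}+1/C_{44})s^2+S_{33},\qquad\beta(s)=s(d_{33}-d_{15}-d_{31}s^2).$$

The determinant of this system factors as

$$\epsilon^T_{33}(\kappa^2-s^2)\alpha(s)+\beta(s)^2=\Lambda\,p(s)p(-s),\qquad p(s)=\prod_{i=1}^3(s+s_i),\quad{\rm Re}\,s_i>0 .\tag{16}$$

A decaying solution is annihilated by $p(-\partial_z)$, and the free surface requires $X(0)=X'(0)=0$. Hence $\int_{-\infty}^0e^{sz}X\,dz=\sigma_{xx}/p(s)$, where $\sigma_{xx}=X''(0)$.

Transform the second of Eqs. (15) in the same way and set $s=\pm\kappa$. The transform of $\Phi$ drops out. Using $\Lambda p(\kappa)p(-\kappa)=\beta(\kappa)^2$, the surface amplitudes satisfy

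$$D_z+\epsilon_T\Phi=-\mu\sqrt\Lambda\,\sigma_{xx},\qquad\mu\,(D_z-\epsilon_T\Phi)=\sqrt\Lambda\,\sigma_{xx},\qquad\mu=\frac{\beta(\kappa)}{\sqrt\Lambda\,p(\kappa)} .$$

The case $\beta(\kappa)=0$ follows by continuity. The sheet charge is $\epsilon_c\Phi-D_z$, so

$$\epsilon_s=\epsilon_c+\epsilon_T\,\frac{1-\mu^2}{1+\mu^2}.\tag{17}$$

On the free surface, $\gamma_{zz}=S_{13}\sigma_{xx}+d_{33}E_z$ and $D_z=d_{31}\sigma_{xx}+\epsilon^T_{33}E_z$. Combining these relations with Eq. (12), the fields under the gate are

$$\gamma_{zz}=\frac{\Gamma a}{\sqrt r}+O(1),\qquad\sigma_{xx}=\frac{\Xi\,a}{\sqrt r}+O(1),\tag{18}$$

$$\Gamma=\frac{\kappa}{1+\mu^2}\left[\frac{d_{33}(1-\mu^2)}2+\frac{\mu\,(S_{13}\epsilon^T_{33}-d_{31}d_{33})}{\sqrt\Lambda}\right],\qquad\Xi=\frac{\mu\,\epsilon_T}{\sqrt\Lambda\,(1+\mu^2)} .\tag{19}$$

Just beyond the edge these two components are bounded, and the singular strain is the shear $\gamma_{xz}=-d_{15}a/(4\sqrt r)$.

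## III. RESULTS AND DISCUSSION

The first consequence concerns screening. Convexity and Eq. (4) imply $F\ge0$, so Eq. (8) gives

$$a^2\ge\frac{4C_{\rm off}V^2}{\pi\epsilon_s},\qquad\frac1{C_{\rm off}}=\int_{-t}^0\frac{dz}{\epsilon'} .\tag{20}$$

The right side is the value of $a^2$ for the same stack at the same $V$ without mobile electrons. Equality requires $F=0$, and hence $F'=0$, at the minimizer. It can therefore hold only if the bias leaves the electron distribution under the gate unchanged. More generally, any increase of $F$ can only increase $a^2$. The electrons that suppress the coupling in the ungated barrier thus *strengthen* it at the gate edge, because they confine the voltage drop to a smaller region.

Far beyond pinch-off, the quantum details of the channel matter little. Let $\zeta(z)$ be the planar potential for unit bias without electrons, and let $Q_0=e_o\int n_0\zeta\,dz$. For a thick buffer, $Q_0$ is nearly the whole 2DEG charge. In the Schrödinger–Poisson model with $V<0$,

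$$0\le\tfrac12C_{\rm off}V^2+Q_0|V|-W(V)\le W_0,\tag{21}$$

where $W_0$ does not depend on $V$.

The left inequality follows from the trial function $V\zeta$, since $\Pi[V\zeta]\le\Pi[0]$. For the right one, write $\phi=V\zeta+\xi$, with $\xi$ zero at the gate and the base, and use $\Pi\ge0$. This gives

$$W_0=\Pi[0]+\max_\xi\int\left[e_on_0\xi-\tfrac12\epsilon'(\partial_z\xi)^2\right]dz .$$

The planar field under the gate nearly saturates at pinch-off, whereas $a^2$ continues to grow in proportion to $Q_0|V|$.

A closed form at every bias follows for a $\delta$-function 2DEG of density $n^{(2)}$ between a barrier of thickness $t_a$ and a buffer of thickness $t_b$. At zero temperature, $F'=\max(C_q\phi,-e_on^{(2)})$ on the sheet, with $C_q=e_o^2\nu$. Let $C_a=\epsilon'_a/t_a$ and $C_b=\epsilon'_b/t_b$. The capacitance equals $C_{\rm on}$ above the threshold $V_T$ and $C_{\rm off}$ below it, where

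$$C_{\rm on}=\frac{C_a(C_b+C_q)}{C_a+C_b+C_q},\qquad V_T=-\frac{e_on^{(2)}(C_a+C_b+C_q)}{C_aC_q}.$$

Equation (1) then becomes

$$a^2=\frac4{\pi\epsilon_s}\left[C_{\rm on}V^2-(C_{\rm on}-C_{\rm off})\,[\max(V_T-V,0)]^2\right].\tag{22}$$

Two known electrostatic solutions provide checks. For a uniform dielectric without electrons, $\epsilon_s=2\epsilon$ and $a^2=2V^2/\pi t$, which is the classical result for a half-infinite plate above a ground plane.

In the coplanar model of Ref. [8], the field across a depletion strip of width $l$ has magnitude $(e_on^{(2)}/\epsilon_s)\sqrt{(l-r)/r}$. This gives $|V|=\pi e_on^{(2)}l/2\epsilon_s$ and $a^2=8e_on^{(2)}|V|/\pi\epsilon_s$. Equation (22) has the same limit as $t_a\to0$, $t_b\to\infty$, and $C_q\to\infty$.

Table I lists the constants for Al$_{0.3}$Ga$_{0.7}$N under air. They are interpolated linearly from the values in Ref. [3], supplemented by $C_{11}$ and $C_{44}$ from Ref. [23] and by $e_{15}=-0.48$ C/m$^2$ for AlN and $-0.30$ C/m$^2$ for GaN [24]. All numbers below are direct evaluations of the closed forms.

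**Table I.** Barrier parameters and derived constants.

| Quantity | Value |
|---|---|
| $C_{11},\ C_{13},\ C_{33},\ C_{44}$ | 375.7, 104.5, 395.4, 101.3 GPa |
| $e_{31},\ e_{33},\ e_{15}$ | −0.426, 1.165, −0.354 C/m² |
| $\epsilon/\epsilon_0$ | 9.55 |
| $\kappa,\ p(\kappa),\ \mu$ | 0.979, 8.04, 0.069 |
| $\epsilon_s$ | 95.7 pF/m |
| $\Gamma$ | 1.44 pm/V |
| $\Xi$ | 0.379 C/m² |

We take the structure of Ref. [3], with $t_a=300$ Å and $n^{(2)}=1.47\times10^{13}$ cm$^{-2}$, and we choose $t_b=2\ \mu$m and $m^*=0.2m_0$. Then $C_{\rm on}=2.87\times10^{-3}$ F/m$^2$, $C_{\rm off}=4.48\times10^{-5}$ F/m$^2$, and $V_T=-8.2$ V. The results are given in Table II.

**Table II.** Edge amplitude and bias-induced out-of-plane strain for a long gate. The third column is the ratio of $a$ to its value without electrons.

| $V$ (V) | $a$ ($10^4$ V m$^{-1/2}$) | Enhancement | Planar $\gamma_{zz}$ ($10^{-3}$) | Edge $\gamma_{zz}\sqrt{r/1\,{\rm nm}}$ ($10^{-3}$) |
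|---|---|---|---|---|
| −5 | 3.1 | 8.0 | 0.48 | 1.4 |
| −10 | 6.1 | 7.9 | 0.79 | 2.8 |
| −20 | 10.0 | 6.5 | 0.81 | 4.6 |
| −40 | 15.2 | 4.9 | 0.84 | 6.9 |

For comparison, the total out-of-plane strain in the standard model is $-3.9\times10^{-3}$ at every bias. The screened zero-bias field of 0.45 MV/cm found in Ref. [3] changes it by only $1.3\times10^{-4}$.

At $-20$ V and 3 nm from the edge, the leading term of Eq. (18) is $2.6\times10^{-3}$. This is two-thirds of the magnitude of the standard value and twenty times the screened planar correction. The accompanying in-plane stress is 0.7 GPa, and it is tensile, so it adds to the misfit stress.

Equation (19) also tests the locally clamped formula used in reliability models [2], which neglects the change in $\gamma_{xx}$. Supplied with the exact $D_z$, that formula gives $\Gamma=1.45$ pm/V and $\Xi=0.362$ C/m$^2$. For these material constants it is therefore accurate to 5%, provided that the field amplitude is correct.

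The sum rule also limits the benefit of field plates. Let the gate and $N-1$ plates extend to $x=-\infty$ and share the bias $V$, in a uniform, uncharged, stiffness-free cover. Then $\bar\epsilon_j=2\epsilon_c$ for $j\ge2$. Far to the left the cover is free of field, so $W_A=W(V)$. Equation (14) gives

$$\epsilon_sa_1^2+2\epsilon_c\sum_{j=2}^Na_j^2=\frac8\pi W(V),\qquad\max_ja_j^2\ge\frac{8W(V)}{\pi[\epsilon_s+2(N-1)\epsilon_c]} .\tag{23}$$

The sum is independent of the heights and overhangs of the plates. They can only redistribute it among the edges, and the largest amplitude falls no faster than $N^{-1/2}$.

The bound is sharp if the cover may be made as thick as needed. Let $W^{(j)}$ be the planar energy with electrode $j$ alone. It is continuous in $z_j$, decreases from $W(V)$, and is at most $\epsilon_cV^2/2z_j$. The heights can therefore be chosen so that

$$W^{(j)}=W(V)\,\frac{\sum_{i\ge j}\bar\epsilon_i}{\sum_i\bar\epsilon_i}.\tag{24}$$

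Now let each plate extend far beyond the one below it. By Eq. (14), $\pi\bar\epsilon_ja_j^2/8$ tends to $W^{(j)}-W^{(j+1)}$, with $W^{(N+1)}=0$. All the $a_j^2$ then approach the bound in Eq. (23), so Eq. (24) prescribes optimal plate heights.

These results are exact within the model, whose limits should be noted. The electrodes are thin and the constitutive laws are linear. Equation (18) therefore describes distances that are small compared with $t_a$ but larger than the rounding of a real edge, and its bounded remainder has not been evaluated. The length $\lambda$ obtained in Eq. (9) scales with the stack thickness, so the error bound says little about short gates on thick buffers. Lateral quantization, channel current, holes, charging of surface states, and the bias-induced part of the deformation potential are omitted.

## IV. SUMMARY AND CONCLUSIONS

The fully coupled theory of strain in AlGaN/GaN HFETs has been extended from a planar, unbiased structure to a biased structure with electrode edges and self-consistent quantum screening. The singular strain at the edge of a long, thin gate is determined exactly by the planar capacitance–voltage curve and by material constants, which have been given in closed form for $c$-plane wurtzite. The screening that justifies the standard model in the ungated barrier does not extend to the edge. There the 2DEG increases the coupling, and the strain continues to grow after pinch-off. Field plates redistribute a fixed sum of squared edge amplitudes, which yields a sharp bound on the largest amplitude and a rule for approaching it.
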